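\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Three Quarters of the Maximin Share\\with Vanishing Incentive Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mechanisms without payments that allocate indivisible goods to $n$ additive agents and guarantee a fraction of the maximin share (MMS) in every realized allocation. For mechanisms that are truthful in expectation (TIE), Ma, Tao, and Wang~\cite{MTW} guarantee $\frac16$, and Babaioff and Frosh~\cite{BF} rule out more than $\frac9{10}$. Nothing above $\frac16$ was known even when truthful reporting may lose a small fraction $\delta$ of the best attainable expected value. This fraction is the \emph{incentive slack}.

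We show that for all $\eps,\delta>0$ and all sufficiently large $n$, some mechanism with slack $\delta$ guarantees $(\frac34-\eps)$-MMS ex post. The number of goods is arbitrary, no prior is assumed, and the incentive bound holds against every profile of opposing reports. The factor exceeds $\frac12$, which we show is a limit for all mechanisms with ordinal marginals, including the previous TIE mechanisms. It also exceeds the optimum $\frac23$ for two agents. In the other direction, exceeding $\frac9{10}$ requires slack bounded away from zero independently of $n$. Thus the best factor achievable with vanishing slack lies between $\frac34$ and $\frac9{10}$. Our mechanism is not exactly TIE.
\end{abstract}

\section{Introduction}
We consider the division of indivisible goods among $n$ equally entitled agents whose additive valuations are private. Money is not available. We want every realized allocation to be fair, and we want agents to have essentially nothing to gain by misreporting.

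\paragraph{The maximin share without incentives.}
An agent's \emph{maximin share} (MMS)~\cite{Budish} is the largest value that she can give to all parts of a partition of the goods into $n$ bundles. Allocations that give every agent her MMS may fail to exist~\cite{KPW}. A $\frac34$ fraction can always be guaranteed~\cite{GHSSY}, and so can $\frac79$~\cite{HZ}. The achievable fraction tends to one as $n$ grows~\cite{FG,LLTWZ}.

\paragraph{The cost of truthfulness.}
Deterministic truthful mechanisms that allocate all goods guarantee no constant fraction even for two agents~\cite{ABCM}. Attention has therefore turned to randomized mechanisms that are \emph{truthful in expectation} (TIE) and fair in every outcome. Their guarantee has risen from $\frac1n$~\cite{BT} to $\Theta(\frac1{\log n})$~\cite{BFM} and then to $\frac16$~\cite{MTW}. Babaioff and Frosh~\cite{BF} proved that it cannot exceed $\frac9{10}$ for any $n\ge3$, and that $\frac23$ is optimal for two agents.

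\paragraph{The remaining gap.}
The range from $\frac16$ to $\frac9{10}$ has remained open even for approximate truthfulness, which both~\cite{BFM} and~\cite{BF} study. Existing methods stop at $\frac12$. The guarantees of~\cite{BFM,MTW} hold for the truncated proportional share, of which no allocation rule can guarantee more than $\frac{n}{2n-1}$~\cite{BEF}. On the other side, the deviation behind the $\frac9{10}$ bound gains only an $O(\frac1n)$ fraction of the agent's value. That bound therefore leaves open whether an arbitrarily small tolerance removes the whole loss. We ask:
\begin{quote}
\emph{How much of the MMS can be guaranteed ex post if the gain from misreporting must vanish as the number of agents grows?}
\end{quote}
We show that the answer is between $\frac34$ and $\frac9{10}$.

\subsection{Our Results}
\paragraph{Three quarters of the MMS.}
Our main result is a mechanism that guarantees $(\frac34-o(1))$-MMS ex post with incentive slack $o(1)$. The error terms depend only on $n$. They do not depend on the number of goods or on the values, and a single good may carry almost all of an agent's value. With two agents, vanishing slack cannot give more than $\frac23$~\cite{BF}, so a large population permits a strictly better guarantee.

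\paragraph{Two upper bounds.}
Exceeding $\frac9{10}$ by a constant requires constant slack for every $n\geq3$. Hence the asymptotic separation of~\cite{BF} survives approximate truthfulness. We also show that mechanisms whose marginal probabilities depend only on rankings cannot exceed $\frac12$ for $n\ge3$, whatever their incentives. The TIE guarantees of~\cite{BT,BFM,MTW} all come from such mechanisms.

\paragraph{What remains open.}
We do not improve the factor $\frac16$ for exact TIE. Our slack tends to zero much more slowly than the slack $n^{-\log n}$ of the almost-TIE mechanism in~\cite{BFM}, which guarantees $\Omega(\frac1{\log\log n})$-MMS. The required number of agents is very large, and we make no claim about running time.

\subsection{Proof Approach}
A preliminary round of serial picking reduces the problem to bounding the gain from a misreport by a small multiple of the value of one good plus the truthful utility. We then use linear programming duality to split the profiles into two cases.

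In the first case there is spare supply, and we give every agent every good with probability about $\frac1n$, so reports hardly matter. In the second case there may be no spare good at all. We prove that below the factor $\frac34$ this forces a rigid structure, which we call a \emph{frame}: almost all agents need one, two, or three goods from the same few classes. Most agents then order bundles at posted prices. An agent who disagrees with the frame can be satisfied by a bundle that the majority does not want, and such bundles are free. A small random sample of agents absorbs the leftovers exactly.

\subsection{Additional Related Work}
\paragraph{Approximate incentives.}
Multiplicative gains from manipulation in fair division are studied in~\cite{TY,BFM,BF}. Approximate truthfulness in large markets appears in~\cite{Budish,AB}, and it can be derived from differential privacy when every resource has large supply~\cite{HHRW}. Here each good has one copy, no good may be over-allocated, and every agent must be satisfied in every outcome.

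\paragraph{Credit for techniques.}
We use the $(1-\eps)$-MMS theorem of~\cite{FG,LLTWZ} as a black box. Grouping bundles by rounded values, treating ranks near class boundaries separately, and finishing with a large group of similar agents all have counterparts in~\cite{FG}. The reduction to ranks is due to Bouveret and Lema\^itre~\cite{BL}. Our rounding lemma is standard~\cite{ST,BCKM,BEF}. Exponentially increasing prices come from~\cite{AAP,BGN}, and letting a sample set the terms for the others comes from~\cite{GHW}. As in~\cite{BFM}, we abandon truthfulness on rare events. The slack lower bound replicates the eight-good instance of~\cite{BF}, which adapts a chore construction of~\cite{LTWZ}.

\subsection{Organization}
Section~\ref{sec:model} states the results. Section~\ref{sec:reduction} gives the reduction, and Section~\ref{sec:frames} proves the structural dichotomy. Sections~\ref{sec:abundant} and~\ref{sec:market} treat the two cases, and Section~\ref{sec:glue} combines them. Section~\ref{sec:upper} proves the upper bounds.

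\section{Model and statement of results}\label{sec:model}
There are $n$ risk-neutral agents with nonnegative additive valuations over a finite set $G$ of goods. A mechanism maps reports to a lottery over tuples $(X_1,\dots,X_n)$ of disjoint bundles. Goods may be discarded. For a valuation $v$, let
\[
\mu=\max_{(P_1,\dots,P_n)}\min_j v(P_j),\qquad t=\max_{g\in G}v(g),
\]
where the first maximum is over partitions of $G$. We write $\mu_i$ for the MMS of agent $i$. A mechanism is \emph{$\alpha$-MMS ex post} if $v_i(X_i)\ge\alpha\mu_i$ for every profile, agent, and possible outcome. As in~\cite{BF}, it has \emph{slack} $\delta$ if
\[
\E[v_i(X_i(v_i,v_{-i}))]\ge(1-\delta)\,\E[v_i(X_i(v_i',v_{-i}))]\qquad\text{for all }i,v_i,v_i',v_{-i}.
\]
Slack zero is TIE. A mechanism has \emph{ordinal marginals} if the probabilities $\Pr[g\in X_i]$ depend only on the reported rankings, with ties broken by index.

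\begin{theorem}\label{thm:main}
For all $\eps,\delta>0$ there is $n_0$ such that, for every $n\ge n_0$ and every finite set of goods, some mechanism has slack $\delta$ and is $(\frac34-\eps)$-MMS ex post.
\end{theorem}

\begin{theorem}\label{thm:slack}
Let $n\ge3$ and $\frac9{10}<\alpha\le1$. There is a set of goods on which every ex-post $\alpha$-MMS mechanism with slack $\delta$ satisfies
\[
\delta\ge\Big\lfloor\frac n3\Big\rfloor\frac{10\alpha-9}{10\alpha n}\ge\frac{10\alpha-9}{50\alpha}.
\]
\end{theorem}

\begin{theorem}\label{thm:ordinal}
For $n\ge3$ agents and $2n$ goods, no mechanism with ordinal marginals is $\alpha$-MMS ex post for any $\alpha>\frac12$.
\end{theorem}

The table summarizes the situation as $n\to\infty$.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ll}
\toprule
Requirement&Guarantee&Upper bound\\\midrule
None&$1-o(1)$~\cite{FG,LLTWZ}&--\\
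Exact TIE&$\frac16$~\cite{MTW}&$\frac9{10}$~\cite{BF}\\
Ordinal marginals&$\frac16$~\cite{MTW}&$\frac12$ (Theorem~\ref{thm:ordinal})\\
Vanishing slack&$\frac34-o(1)$ (Theorem~\ref{thm:main})&$\frac9{10}$ (Theorem~\ref{thm:slack})\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Conventions.}
Fix $\eps\le\frac1{100}$ with $1/\eps$ an integer, and put $\theta=\frac34-\eps$. A rule is \emph{fair} if it is $(\theta-3\eps)$-MMS ex post. It suffices to construct fair mechanisms with arbitrarily small slack. Constants in $O(\cdot)$ depend only on $\eps$. The expressions $o(\cdot)$ and $e^{-\Omega(n)}$ refer to $n\to\infty$ with all other parameters fixed, uniformly over goods and profiles. We add dummy goods of value zero so that $|G|\ge4n$.

A bundle is \emph{acceptable} to agent $i$ if its value is at least $\theta\mu_i$. When $\mu_i>0$, the \emph{worth} of a bundle is its value divided by $\mu_i$, and its \emph{capped worth} counts each good up to $1$. The mechanism computes all these quantities from the reports.

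For each valuation, fix an MMS partition that minimizes the sum of squared bundle values, and call its bundles \emph{rows}. Every row has value at most $\mu+t$, since otherwise one of its goods could be moved to the poorest row. In particular,
\begin{equation}\label{eq:ps}
v(G)\le n(\mu+t).
\end{equation}

\paragraph{Tools.}
We use two existence theorems. Every additive instance has a $\frac34$-MMS allocation~\cite{GHSSY}. Every additive instance with sufficiently many agents, in terms of $\eps$ alone, has a $(1-\eps)$-MMS allocation~\cite{FG,LLTWZ}. To \emph{fall back} means to output a $\frac34$-MMS allocation for the reports. By~\eqref{eq:ps}, falling back with probability $e^{-\Omega(n)}$ changes an expected value by $o(\mu+t)$.

A \emph{slot} is a probability vector on the goods. A \emph{remainder} is any nonnegative vector on the goods.

\begin{lemma}\label{lem:round}
Suppose each agent $i$ holds some slots and a remainder $y_i$, and the total mass on every good is at most $1$. There is a lottery over allocations in which the probability that $i$ gets a good equals her mass on it. In every outcome she gets a different good from the support of each slot. In addition, she gets goods of $f$-value at least $f\cdot y_i-\max\{f(g):y_{ig}>0\}$, where $f$ is her valuation with item values capped at any level.
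\end{lemma}
\begin{proof}
Cut $y_i$ into pieces of mass $1$ in decreasing order of value; the last piece may be smaller. The slots and pieces form a fractional bipartite matching with the goods. Write it as a convex combination of matchings. Each unit of mass is always matched, and the good matched to a piece is at least as valuable as the whole next piece.
\end{proof}

\section{Reduction to an additive incentive bound}\label{sec:reduction}
Fix an agent, her true valuation $v$, a misreport, and the other reports. Let $U$ and $U'$ be her expected true values under truthful reporting and under the misreport. A fair mechanism has $U\ge\mu/2$.

\begin{proposition}\label{prop:add}
For every $\delta>0$ and all sufficiently large $n$, there is a fair mechanism that always satisfies $U'\le U+\delta(t+U)$.
\end{proposition}

This is weaker than slack $\delta$, because $t$ may be much larger than $U$. We first show that it implies Theorem~\ref{thm:main}.

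\paragraph{Step 1: a round of picking.}
Fix $0<\eta<\frac1{10}$. Order the agents uniformly at random and invite each independently with probability $\eta$. In this order, an invited agent takes her best remaining good and leaves if its value is at least her MMS in the original instance. All other agents stay. If at least $n/2$ agents stay, apply Proposition~\ref{prop:add} with $\delta=\eta^2$ to the remaining instance. Otherwise fall back on that instance. Removing one agent and one good never lowers another agent's MMS, so the mechanism is fair.

\paragraph{Step 2: the incentive comparison.}
Fix an agent and condition on the order and on the other agents' invitations. Let $b$ be the true value of the best good available at her turn, and let $T,T'$ be her conditional expected values from truth and from the misreport. If invited and truthful, she either gets $b$, or has $b<\mu$ and gets at least $\mu/2$. Thus $T\ge\eta b/2$.

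Suppose at most $n/2$ other agents are invited. If she stays, the remaining agents and goods do not depend on her report or on her invitation. Let $U,U'$ refer to this remaining instance. Its goods have value at most $b$, so $U'\le U+\eta^2(b+U)$. Also $T'\le U'+\eta b$. If $b\ge\mu$, then $T=(1-\eta)U+\eta b$. If $b<\mu$, then $T=U\ge b/2$. In both cases $U\le2T$ and
\[
T'-T\le\eta^2(b+U)+2\eta U\le8\eta T.
\]

\paragraph{Step 3: the rare event.}
She is first in the order with probability $\frac1n$, so $\E[T]\ge\eta t/(2n)$. Also $\E[T]\ge\mu/2$. By~\eqref{eq:ps}, $v(G)=O(n^2/\eta)\E[T]$. More than $n/2$ others are invited with probability $e^{-\Omega(n)}$, so this event adds $o(\E[T])$ to her gain. The slack is therefore at most $9\eta$ for large $n$.\hfill$\square$

\medskip
Sections~\ref{sec:frames}--\ref{sec:glue} prove Proposition~\ref{prop:add}.

\section{Every profile is abundant or fits a frame}\label{sec:frames}
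\paragraph{Frames.}
A \emph{frame} partitions $G$ into classes and a set $Z$. It has integer parameters $h,d,r\ge0$ with $h+d+r=n$, and is of one of two kinds.
\begin{itemize}
\item A \emph{pair frame} has $r=0$ and classes $A,P$ of sizes $h,2d$.
\item A \emph{mixed frame} has classes $A,B,S$ of sizes $h,d,d+3r$. It is \emph{rigid} if $r=0$.
\end{itemize}
Each class has a weight, a floor, and a ceiling:
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
\toprule
Class&$A$&$P$&$B$&$S$\\\midrule
Weight of each good&$1$&$\frac12$&$\frac23$&$\frac13$\\
Floor&$\frac34$&$\frac14$&$\frac12-\eps$&$\frac14$\\
Ceiling&$\infty$&$\theta$&$\theta$&$\theta/2$\\\bottomrule
\end{tabular}
\end{center}
The total weight is $n$. A \emph{pattern} is a multiset of classes. The \emph{full} patterns, of weight $1$, are $A,PP,BS,SSS$. The \emph{light} patterns, of weight below $1$, are $\emptyset,P,B,S,SS$. Goods that form a light pattern and are each worth less than their ceiling are together worth less than $\theta$.

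Agent $i$ \emph{$\lambda$-fits} the frame if $\mu_i>0$, at most $\lambda n$ class goods are worth at least their ceiling to her, and $Z$ has capped worth at most $\lambda n$. Moving $k$ goods between the sets of a frame increases the required $\lambda$ by at most $k/n$.

A row is \emph{standard} if its class goods form a full pattern, are together worth at least $1-\eps$, and each meet their floor. For $PP$, the better good is then worth at least $\frac12-\eps$.

\begin{lemma}\label{lem:rows}
Suppose an agent $\lambda$-fits a frame.
\begin{enumerate}
\item[(a)] Her numbers of standard rows with one, two, and three class goods are within $O(\lambda)n$ of $h$, $d$, and $r$.
\item[(b)] All but $O(\lambda)n$ class goods meet their floor for her.
\item[(c)] If she $\lambda$-fits another frame of the same kind, then every agent who $\lambda$-fits one of the two frames $K\lambda$-fits the other. Here $K\ge2$ depends only on $\eps$.
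\end{enumerate}
\end{lemma}
\begin{proof}
Call a row typical if none of its class goods reaches its ceiling and its goods in $Z$ are together worth at most $\eps$. All but $O(\lambda)n$ rows are typical. The class goods of a typical row are worth at least $1-\eps>\theta$, so they have weight at least $1$. The total weight is $n$, and a weight above $1$ is at least $\frac43$. Hence all but $O(\lambda)n$ rows are typical of weight exactly $1$, and these rows contain all but $O(\lambda)n$ class goods.

Removing one class good from such a row leaves a light pattern, so that good is worth more than $1-\eps-\theta=\frac14$. A good of $A$ in such a row is worth at least $1-\eps$, and a good of $B$ more than $1-\eps-\theta/2$. These rows are therefore standard, which gives (b). The sizes of the classes give (a).

Within a frame, the intervals from floor to ceiling are disjoint, and all but $4\lambda n$ goods of $Z$ are worth less than $\frac14$. So her valuation determines the frame up to $O(\lambda)n$ goods. This gives (c).
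\end{proof}

\paragraph{Abundant profiles.}
Fix a small $\beta>0$. A \emph{family} for agent $i$ is a list of between $\beta n$ and $n$ pairwise disjoint bundles acceptable to her. Its \emph{average} is the mean of their indicator vectors. A \emph{plan} is a convex combination of such averages. A profile is \emph{$\beta$-abundant} if the agents have plans $x_i$ with $\sum_i x_{ig}\le1-\beta^2$ for every good $g$.

\begin{lemma}\label{lem:dich}
For sufficiently small $\beta$ and sufficiently large $n$, every profile is $\beta$-abundant or has a frame that all but $\beta n$ agents $O(\beta)$-fit.
\end{lemma}

\paragraph{Step 1: prices.}
Suppose the profile is not $\beta$-abundant. By the minimax theorem there are prices $p\ge0$ with $p(G)=n$ such that $\sum_i p\cdot x_i>(1-\beta^2)n$ for all plans. The rows of an agent give a plan of price $1$. Hence, for all but $\beta n$ agents, every plan has price at least $1-\beta$. Fix such an agent. She has positive MMS, since otherwise empty bundles would be acceptable. Moreover,
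\begin{equation}\label{eq:star}
\text{she does not have $\beta n$ disjoint acceptable bundles, each of price below $1-\beta$.}
\end{equation}
It follows that any set of goods of total price $O(\beta)n$ has capped worth $O(\beta)n$. Indeed, a set of capped worth $V$ can be cut greedily into at least $(V-1)/2$ acceptable bundles. Only $O(\beta)n$ of them have price at least $1-\beta$, and fewer than $\beta n$ have a smaller price.

\paragraph{Step 2: small goods are negligible.}
Call a good \emph{small} if it is worth less than $\frac14$, and \emph{large} otherwise. From each row remove small goods of total worth at most $\frac14$, taking either all of its small goods or a worth of at least $\frac18$. The trimmed rows are acceptable. By~\eqref{eq:star}, the removed goods have total price at most $n-(1-\beta)^2n\le2\beta n$, and so total worth $O(\beta)n$. Hence in all but $O(\beta)n$ rows the small goods are together worth at most $\eps$.

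\paragraph{Step 3: almost all rows have at most three large goods.}
Any three large goods are acceptable. By~\eqref{eq:star}, only $O(\beta)n$ large goods have price below $(1-\beta)/3$. Call a row \emph{regular} if its large goods are together worth at least $1-\eps$, have total price in $[1-\beta,1.01]$, and each have price at least $(1-\beta)/3$. By Step 2, \eqref{eq:star}, and $p(G)=n$, all but $O(\beta)n$ rows are regular.

A regular row has one, two, or three large goods; call these a single, a pair, or a triple. A single has price above $\frac34$. Each good of a pair has price below $0.7$, and each good of a triple has price below $0.35$. The goods outside the singles, pairs, and triples have total price $O(\beta)n$. They therefore have capped worth $O(\beta)n$, and only $O(\beta)n$ of them have price at least $\frac14$.

\paragraph{Step 4: the frame.}
Define sets that do not depend on the agent:
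\[
A=\{p\ge\tfrac34\},\quad B=\{0.4\le p<\tfrac34\},\quad S=\{\tfrac14\le p<0.4\},\quad P=B\cup S,\quad Z=\{p<\tfrac14\}.
\]
By Step 3, $Z$ has capped worth $O(\beta)n$. By~\eqref{eq:star}, only $O(\beta)n$ goods of $P$ are worth at least $\theta$, and only $O(\beta)n$ goods of $S$ are worth at least $\theta/2$. This holds for every agent kept in Step 1. It remains to check the class sizes, for which one such agent suffices.

If she has fewer than $\beta n$ triples, then $|A|+|P|/2$ is within $O(\beta)n$ of $n$. So $(A,P)$ becomes a pair frame after moving $O(\beta)n$ goods.

Otherwise, note that the better good of a pair and the best good of a triple are together worth at least $\frac56(1-\eps)\ge\theta$. By~\eqref{eq:star}, in all but $\beta n$ pairs the better good has price at least $0.64$. The other good then has price at most $0.37$. Thus all but $O(\beta)n$ rows have their large goods in pattern $A$, $BS$, or $SSS$, and these rows cover all but $O(\beta)n$ goods of $A\cup B\cup S$. So $(A,B,S)$ becomes a mixed frame after moving $O(\beta)n$ goods. This proves Lemma~\ref{lem:dich}.\hfill$\square$

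\section{Abundant profiles: nearly uniform marginals}\label{sec:abundant}
\begin{proposition}\label{prop:abundant}
Fix $0<\beta,\delta<\frac1{100}$, and let $n$ be sufficiently large. There is a fair rule on $\beta$-abundant profiles such that an agent with true valuation $v$ has expected value at most $v(G)/n+4\delta(\mu+t)$. If she reports $v$, her expected value is at least $v(G)/n-4\delta(\mu+t)$.
\end{proposition}

\paragraph{Step 1: draw a group of similar bundles.}
Put $\sigma=\delta\beta$ and $\gamma=\sigma\beta^2/2$, and fix plans $x_i$ that witness abundance. Independently, each agent takes her rows as her family with probability $1-\sigma$. Otherwise she draws a family from her plan.

The \emph{signature} of a bundle lists the worths of its best $1/\eps$ goods, or of all its goods if there are fewer. Each entry is capped at $1$ and rounded down to a multiple of $\eps^2$. The number $Q$ of signatures depends only on $\eps$. Group the family by signature and discard groups with fewer than $\gamma\beta n/Q$ bundles. This discards at most a $\gamma$ fraction of the family. Draw one surviving group with probability proportional to its size, and let $y_i$ be its average.

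Split $y_i$ into one slot for each position of the signature and a remainder for the other goods. An agent with MMS zero treats her family as one group and all of $y_i$ as a remainder.

\paragraph{Step 2: overloads are rare.}
We have $\E[y_{ig}]\le((1-\sigma)/n+\sigma x_{ig})/(1-\gamma)$ and $x_{ig}\le1/(\beta n)$. Hence
\[
\E[y_{ig}]\le\frac{1+3\delta}n,\qquad\sum_i\E[y_{ig}]\le\frac{1-2\gamma}{1-\gamma}\le1-\gamma.
\]
Every entry $y_{ig}$ is at most $Q/(\gamma\beta n)$. By Hoeffding's inequality, even conditional on any one $y_i$, a given good has total mass above $1$ with probability $e^{-\Omega(n)}$. Delete all such goods.

Fall back if some slot loses a good, or if some remainder loses more than an $\eps$ fraction of its reported value. An agent's slots contain at most $n/\eps$ goods. A union bound for the slots and Markov's inequality for the remainders show that we fall back with probability $e^{-\Omega(n)}$. Otherwise apply Lemma~\ref{lem:round}.

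\paragraph{Step 3: fairness and expected value.}
Let $z$ be the sum of the entries of an agent's signature. Her slots give her worth at least $z$, which suffices if $z\ge\theta-\eps$. Otherwise, in each bundle of her group the goods listed in the signature are together worth at most $z+\eps<\theta$. Each other good is then worth at most $\eps$, and her remainder is worth at least $\theta-z-\eps$. Deletion and rounding leave a total of at least
\[
z+(1-\eps)(\theta-z-\eps)-\eps\ge\theta-3\eps.
\]

The upper bound on her expected value follows from Step 2 and~\eqref{eq:ps}. If she is truthful and uses her rows, the surviving rows have average value at least $v(G)/n-\gamma(\mu+t)$. This happens with probability $1-\sigma$, and deletions and fallbacks cost $o(\mu+t)$. The lower bound follows.\hfill$\square$

\section{Profiles that fit a frame: posted prices}\label{sec:market}
In a pair frame, let $H_j$ and $M_j$ be the sets of goods in $P$ worth at least $\frac12-\eps$ and at least $\theta/2$ to agent $j$, respectively. Thus $H_j\subseteq M_j$. Fix $\lambda,\kappa>0$, and say that an agent \emph{fits} if she $\lambda$-fits the frame. Three distinct fitting agents $(j;k,k')$ form a \emph{flexible trio} with leader $j$ if
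\[
|M_j\cup H_k|\ge d+\kappa n\qquad\text{and}\qquad|M_j\cup H_{k'}|\ge d+\kappa n.
\]
A profile \emph{matches} a frame if all but $\lambda n$ agents fit and one of the following holds:
\begin{enumerate}
\item[(i)] the frame is rigid;
\item[(ii)] the frame is mixed and $r\ge\kappa n$;
\item[(iii)] the frame is a pair frame and there are at least $\kappa n$ disjoint flexible trios.
\end{enumerate}

\begin{proposition}\label{prop:frame}
Fix $0<\delta<\frac1{100}$ and $0<\kappa\le1$. Let $\lambda$ be sufficiently small, and then $n$ sufficiently large. For each frame there is a fair rule on the profiles that match it, with the following properties. If the profile after a misreport matches the frame, then $U'\le(\delta/\lambda)(t+\mu)$. If the truthful profile also matches it, then $U'\le U+O(\delta)(t+U)$.
\end{proposition}

\paragraph{Parameters and roadmap.}
Choose $\eta,\ \xi,\ 1/C,\ 1/J,\ \lambda,\ 1/n$ in this order, each sufficiently small in terms of $\eps,\delta,\kappa$ and the earlier ones. Here $J$ is an integer. Put
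\[
w=\lceil\lambda^{1/4}n\rceil,\qquad b_j=\lceil\delta^jn/C\rceil\quad(1\le j\le J+1).
\]
Sample each agent independently with probability $\eta$, and let $R$ be the set of sampled agents who fit. Fall back unless $|R|\ge\eta n/2$ and, in case (iii), $R$ contains $\kappa\eta^3n/2$ disjoint flexible trios. By Chernoff bounds, the fallback has probability $e^{-\Omega(n)}$. The agents now play three roles.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clll}
\toprule
Step&Role&Agents&Treatment\\\midrule
1&Core&$O(w)$ members of $R$&Divide the goods at the edges of the classes.\\
2&Customers&Everyone outside $R$&Place their best order at posted prices.\\
3&Absorbers&The other members of $R$&Receive what the customers leave.\\\bottomrule
\end{tabular}
\end{center}
Step 4 bounds the gain from a misreport.

\paragraph{Step 1: serve the core.}
Put $h'=h-3w$ if $h\ge4w$, and $h'=0$ otherwise. Define $d'$ and $r'$ in the same way. Let $n'=h'+d'+r'$ and $s=n-n'$, so that $3w\le s\le12w$. Put
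\[
N_0=0,\quad N_1=h,\quad N_2=h+d,\quad N_3=h+2d+3r,\quad N_4=N_3+\lceil\lambda n/\eps\rceil,
\]
and $(k_1,k_2,k_3)=(h',d',d'+3r')$. For $c=1,2,3$, \emph{reserve} $k_c$ integers in $(N_{c-1}+w,N_c-w]$, and call them \emph{block $c$}. There is room for them by the definition of $h',d',r'$.

The \emph{core instance} consists of the $O(w)$ unreserved ranks in $\{1,\dots,N_4\}$ and a cake. A member of $R$ values rank $x$ as her $x$th best good. She values the cake as all her goods of rank above $N_4$. Since she fits, each of these goods is worth at most $\eps$. Cut the cake into identical pieces worth at most $\eps$ to every member of $R$.

\begin{lemma}\label{lem:core}
Every member of $R$ can divide the core instance into $s$ bundles, each worth at least $\theta$.
\end{lemma}
\begin{proof}
Designate as many of her standard rows as possible, subject to having at most $h$, $d$, and $r$ with one, two, and three class goods. By Lemma~\ref{lem:rows}(a), each count falls short by $O(\lambda)n$. Let the three kinds of designated rows \emph{request} ranks worth at least
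\[
(\tfrac34),\qquad(\tfrac12-\eps,\tfrac14),\qquad(\tfrac14,\tfrac14,\tfrac14),
\]
respectively. For each of its goods of rank at most $N_4$, an undesignated row requests a rank of at least the same worth. It also keeps its fraction of the cake, rounded down to whole pieces. Her own rows meet all requests with distinct ranks up to $N_4$. The designated rows use $N_3-O(\lambda)n$ of these ranks, so the other rows make at most $w$ requests.

Now drop $h'$, $d'$, and $r'$ designated rows of the three kinds. Exactly $s$ rows remain, and each is worth at least $\theta$ if its requests are met. The sets of ranks that meet the requests are nested, so it suffices to check Hall's condition at each worth threshold $z$.

Let $x$ be the number of ranks up to $N_4$ worth at least $z$. Let $c$ be the number of levels among $\frac34,\frac12-\eps,\frac14$ that are at least $z$. Before the drop, the number of requests of level at least $z$ is at most $y=\min(x,N_c+w)$. The drop removes $k_1+\dots+k_c$ of them. Among the first $y$ ranks, at most $k_1+\dots+k_c$ are reserved. This is Hall's condition.
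\end{proof}

\emph{(i) Choose the core.} By Lemma~\ref{lem:core} and the $(1-\eps)$-MMS theorem, any $s$ members of $R$ can divide the core instance so that each gets worth at least $(1-\eps)\theta$. We must prevent any one agent from getting much of the cake too often.

Charge each member of such a division her fraction of the cake plus her fraction of the unreserved ranks. The total charge is at most $2$. Compute $\lceil\eta n/16\rceil$ divisions in turn, each among $s$ members whose accumulated charge is below $1$. At most $\eta n/4$ members ever become ineligible, so this is possible. Nobody accumulates more than $3$. Choose one of these divisions uniformly at random; its members form the \emph{core}. In expectation, any member of $R$ gets at most one rank and at most a $48/(\eta n)$ fraction of the cake.

\emph{(ii) Turn ranks into goods.} A class good is \emph{clean} if it misses its floor for at most $\sqrt\lambda\,n$ members of $R$. By Lemma~\ref{lem:rows}(b), at most $O(\sqrt\lambda)n\le w$ class goods are not clean.

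Go through the ranks $1,\dots,N_4$. At a rank held by a core member, she takes her best remaining good, which is worth at least that rank. At a rank in block $c$, set aside a remaining clean good from the first $c$ of the classes $A,B,S$. In a pair frame, use $A$ for $c=1$ and $A\cup P$ otherwise. Such a good exists, because these classes contain at least $N_c-w$ clean goods and the rank is at most $N_c-w$.

The goods set aside in the three blocks form new classes $A',B',S'$. In a pair frame, they form $A'$ and, for blocks 2 and 3 together, $P'$. Let $Z'$ be the set of untouched goods. The new classes have total weight $n'$, and each is empty or has at least $w$ goods. All but $O(w)$ goods keep their class or stay in $Z$. A good in a new class never has a higher floor than before.

A core member holding a fraction $\varphi$ of the cake receives the remainder with mass $(1-\eps)\varphi$ on every good of $Z'$. Cap her item values at that of her good of rank $N_4+1$. At most $N_4$ goods were removed, so $Z'$ is still worth at least the cake. After Lemma~\ref{lem:round} is applied, she will therefore have worth at least $(1-\eps)^2\theta-\eps\ge\theta-3\eps$.

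\paragraph{Step 2: serve the customers.}
Let $a=|R|-s$ be the number of absorbers. The $n'-a$ customers are served in order of index. When a customer arrives, each good of the new classes has price
\[
p_g=n\,e^{\sqrt n L_g}/\Phi,\qquad\Phi=\sum_{g'}e^{\sqrt nL_{g'}},
\]
where $L_g$ is the mass placed on $g$ by earlier full orders, as defined next.

The mechanism draws $j\in\{1,\dots,J\}$ uniformly and independently for this customer. An \emph{order} consists of a pattern and, for each of its positions, a list of $b_j$ goods from the corresponding new class. Every light order is allowed. A full order is allowed if the highest prices on its lists, each rounded up to a multiple of $\xi/10$, sum to at most $1+\xi$. In a rigid frame, the pattern $SSS$ is not allowed.

The \emph{score} of an order is the sum, over its lists, of the least reported value on the list. The customer is assigned an allowed order of maximum score, and receives the uniform slot on each list. If she does not fit, she also receives a \emph{bonus}: a remainder with mass $C/n$ on every good of $Z'$. The total mass on a good of $Z'$ is at most $1-\eps+C\lambda\le1$.

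\emph{(i) A customer who $(4/C)$-fits has an allowed full order with score at least $(1-2\eps)\mu_i$.} Take her standard rows. Omit those containing a good that changed class, and in a rigid frame omit those of pattern $SSS$. By Lemma~\ref{lem:rows}(a), at least $(1-\xi/12)n$ rows remain. Their class goods have total price at most $n$, so at most $(1-\xi/3)n$ of these rows cost more than $1+\xi/2$.

Group the other rows, at least $\xi n/4$ in number, by pattern and by the rounded prices and worths of their class goods. Here prices are rounded up to multiples of $\xi/10$, and worths are capped at $1$ and rounded down to multiples of $\eps/3$. The number of groups depends only on $\eps$ and $\xi$. So some group has at least $b_j$ rows, and their goods form the required lists.

\emph{(ii) Every customer is satisfied.} Consider a customer with positive MMS who does not $(4/C)$-fit. If more than $4n/C$ class goods reach their ceiling, then at least $b_j$ of them remain in a single class. She then has an order of pattern $P$, $B$, or $SS$ with score at least $\theta\mu_i$. Otherwise $Z'$ has capped worth at least $3n/C$, and Lemma~\ref{lem:round} turns her bonus into goods worth at least $2$.

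\emph{(iii) Every fitting customer places a full order.} Each list has more than $\lambda n+O(w)$ goods, so it contains a good worth less than its ceiling. Hence every light order scores below $\theta\mu_i$, and (i) gives a better order. Thus there are at most $\lambda n$ light orders. Together they put mass at most $2\lambda n/b_J\le\xi/2$ on any good.

\emph{(iv) No good is used up.} A full order adds a vector $y$ with entries at most $3/b_J$ and with $p\cdot y\le1+\xi$. Since $3\sqrt n/b_J=o(1)$, it multiplies $\Phi$ by at most $1+(1+o(1))(1+\xi)/\sqrt n$. Initially $\Phi\le3n$, and there are at most $n-a$ full orders. So at the end
\[
L_g\le\frac{\ln\Phi}{\sqrt n}\le(1+\xi)\Big(1-\frac an\Big)+o(1).
\]
Together with (iii), every good of the new classes has unused mass at least
\[
\rho=\frac an-2\xi\ge\frac\eta4 .
\]

\paragraph{Step 3: serve the absorbers.}
Let $x_A,x_B,x_S,x_P$ be the unused masses of the new classes. They are integers. By Step 2(iii), their total weight $W$ lies between $a$ and $a+\lambda n$. Since $\rho n'\ge a-3\xi n$, the unused mass $x$ of a new class with $m$ goods satisfies
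\begin{equation}\label{eq:free}
\rho m\le x\le\rho m+12\xi n.
\end{equation}

\emph{(i) There are enough patterns.} In a rigid frame, every customer takes at most one good from $A'\cup B'$. She also takes either one good of $A'$ or at most two other goods. Hence $x_A+x_B\ge a$ and $x_A+\lfloor(x_B+x_S)/2\rfloor\ge a$. So the unused masses contain $a$ patterns of the forms $A,BS,BB$.

In a mixed frame with $r\ge\kappa n$, \eqref{eq:free} gives $x_S-x_B\ge3\rho r'-12\xi n>0$. So the unused masses contain $x_A+x_B+\lfloor(x_S-x_B)/3\rfloor=\lfloor W\rfloor\ge a$ patterns of the forms $A,BS,SSS$.

In a pair frame, they contain $q=\min(a,\lfloor x_P/2\rfloor)$ patterns $PP$ and $a-q$ patterns $A$.

Give one pattern to each absorber. For each position she needs a slot on goods of that class. An \emph{ordinary} slot may use any such good that meets the floor for her. Ordinary slots make $A,BS,BB,SSS$ acceptable. The pattern $PP$ is treated in (iii).

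\emph{(ii) Ordinary slots can be placed.} By Hall's theorem with capacities, it suffices to check that every set $X$ of slots can use unused mass at least $|X|$. Consider a nonempty new class other than $P'$. Its unused mass $x$ is at least $\rho w$ and at least its number of slots.

By Lemma~\ref{lem:rows}(b), one ordinary slot can use all but $O(\lambda)n$ goods of the class. So a violating set has $|X|>x-O(\lambda)n>3\sqrt\lambda\,n$. It then involves more than $\sqrt\lambda\,n$ absorbers. Since all the goods are clean, $X$ can use the whole class, a contradiction.

\emph{(iii) Pairs can be placed.} In a pair frame, the existence of a flexible trio implies $d\ge\kappa n$. By~\eqref{eq:free}, $\rho d'-1\le q\le\rho d+6\xi n$. Put $u=\lceil\sqrt\xi\,n\rceil$. The absorbers contain $u$ disjoint flexible trios, and $3u\le q$. Choose the $q$ recipients of $PP$ so that they include these trios.

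Each of the $u$ leaders $j$ gets two slots in $M_j\cap P'$. Every other recipient $k$ gets one slot in $H_k\cap P'$ and one ordinary slot. Either combination is worth at least $\theta$. We check Hall's condition for these $2q\le x_P$ slots.

Suppose a violating set $X$ contains an ordinary slot. Then $|X|>2q-O(\lambda)n$, so $X$ contains more than $\sqrt\lambda\,n$ ordinary slots. It can therefore use all of $P'$, a contradiction.

Otherwise $X$ is among the $q+u$ remaining slots. By Lemma~\ref{lem:rows}(a), every fitting agent $k$ has $|H_k|\ge d-O(\lambda)n$. So a single slot can use mass at least $\rho(d-O(w))\ge q-u$. A violating set therefore misses fewer than $2u$ of these slots. Each trio has four of them, so in some trio $X$ misses at most one. Then $X$ contains a slot of the leader and a slot of another member. It can use mass at least $\rho(d+\kappa n-O(w))\ge q+u$, again a contradiction.

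Finally, apply Lemma~\ref{lem:round} to all slots and remainders. Steps 1--3 show that the rule is fair.

\paragraph{Step 4: incentives.}
Fix an agent with true valuation $v$, and put $\Gamma=Cv(Z)/n$. Since $Z'$ and $Z$ differ in $O(w)$ goods, a bonus has true value within $\delta t$ of $\Gamma$. Fallbacks contribute $o(t+\mu)$, so we ignore them below.

\emph{(i) She is not sampled.} Then her report does not affect $R$, the new classes, or the prices at her turn. Her expected value is the sum of the averages of her lists, plus the value of any bonus.

Each list is drawn from one of $O(1/\xi)$ \emph{pools}, given by a class and possibly a rounded price limit. For a pool, let $z_j$ be its $b_j$th largest true value, or $0$ if it has fewer goods. Then $0\le z_1\le\dots\le z_{J+1}\le t$. Fewer than $\delta b_j$ goods of the pool have value above $z_{j+1}$. So any list of $b_j$ goods from it has average value at most $z_{j+1}+\delta t$, while its best $b_j$ goods all have value at least $z_j$.

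Whatever order she obtains by lying, truthful reporting gives at least the score of the best lists from the same pools. Her expected gain on the lists is therefore at most
\[
3\delta t+3\sum_{\text{pools}}\E_j[z_{j+1}-z_j]\le3\delta t+O\Big(\frac t{\xi J}\Big)\le4\delta t.
\]
When truthful, she either gets the bonus or fits. In the latter case $\Gamma\le C\lambda(t+\mu)\le\delta(t+\mu)$. So her gain from the bonus is at most $\delta(2t+\mu)$. She is unsampled with probability $1-\eta$, so this argument also shows that $\Gamma=O(t+U)$.

\emph{(ii) She is sampled.} As a customer or an absorber she gets at most three goods and a bonus. As a core member she gets, in expectation over the choice of the core, at most one good and a $48/(\eta n)$ fraction of $Z'$. Since $C\ge1/\eta$, any report gives her expected value $O(t+\Gamma)$. She is sampled with probability $\eta\le\delta$.

Combining (i) and (ii), and using $\mu\le2U$, gives $U'\le U+O(\delta)(t+U)$. Whether or not the truthful profile matches the frame, \eqref{eq:ps} gives $U'=O(t+\Gamma)=O(C)(t+\mu)\le(\delta/\lambda)(t+\mu)$. This proves Proposition~\ref{prop:frame}.\hfill$\square$

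\section{Choosing the case without creating incentives}\label{sec:glue}
We now prove Proposition~\ref{prop:add}. Fix $0<\delta<\frac1{100}$, and let $K$ be the constant of Lemma~\ref{lem:rows}(c). Choose $\lambda_1$ small enough for Proposition~\ref{prop:frame} with $\kappa=1$; it will be used only in case (i). Put $\nu_1=\lambda_1/K$ and $\kappa=\nu_1/20$. Choose $\lambda_2$ small enough for Proposition~\ref{prop:frame} with this $\kappa$, and much smaller than $\kappa$. Put $\nu_2=\lambda_2/K$. Finally choose $\beta$ so small that the frame in Lemma~\ref{lem:dich} is $\nu_2$-fitted by all but $\nu_2n$ agents.

\paragraph{Step 1: three tests.}
A test with parameter $\nu$ draws $\tau$ uniformly from $[\nu,2\nu]$. It \emph{passes} if some frame of a specified type is $\nu$-fitted by all but $\tau n$ agents. Run the following tests in order, stopping at the first that passes:
\begin{enumerate}
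\item rigid frames, with $\nu=\nu_1$ and $\lambda=\lambda_1$;
\item mixed frames, with $\nu=\nu_2$ and $\lambda=\lambda_2$;
\item pair frames, with $\nu=\nu_2$ and $\lambda=\lambda_2$.
\end{enumerate}
If all fail, the profile is $\beta$-abundant by Lemma~\ref{lem:dich}, and we use Proposition~\ref{prop:abundant}.

If a test passes, fix a witness frame and draw a uniformly random agent. If she $\nu$-fits the witness, select the first frame of the tested type that she $\nu$-fits, in a fixed enumeration of frames. Otherwise select the witness. By Lemma~\ref{lem:rows}(c), all but $2\nu n\le\lambda n$ agents $\lambda$-fit the selected frame. Apply Proposition~\ref{prop:frame} to it.

\paragraph{Step 2: the profile matches the selected frame.}
For test 1 this is immediate. Otherwise test 1 failed, so every rigid frame has more than $\nu_1n$ agents who do not $\nu_1$-fit it.

Suppose test 2 selects a frame with $r<\kappa n$. Moving $r$ goods from $S$ to $A$, and $2r$ goods from $S$ to $Z$, gives a rigid frame. All but $\lambda_2n$ agents $(\lambda_2+3\kappa)$-fit it, a contradiction. So $r\ge\kappa n$.

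Suppose test 3 selects a pair frame, and let $k$ be a fitting agent. Choose $B\subseteq P$ with $|B|=d$ and $|B\setminus H_k|=O(\lambda_2)n$. At least $\nu_1n/2$ agents who fit the pair frame do not $\nu_1$-fit the rigid frame $(A,B,P\setminus B)$. Each such agent $j$ has $|M_j\setminus B|\ge(\nu_1-\lambda_2)n$, and hence $|M_j\cup H_k|\ge d+\kappa n$. Call $j$ a partner of $k$.

Choose disjoint flexible trios greedily. While fewer than $\kappa n$ have been chosen, at least $n/2$ fitting agents are unused, and each has at least $\nu_1n/4$ unused partners other than herself. For large $n$, some unused agent is a partner of two of them. This gives another trio.

Thus the mechanism is well defined and fair.

\paragraph{Step 3: one report rarely changes the choice.}
Couple the truthful run and the run with a misreport by using the same thresholds and the same random agent. For each test, one report changes the minimum number of non-fitting agents by at most one. So the tests have different outcomes with probability $O(1/(\nu_2n))$. By the upper bounds in Propositions~\ref{prop:abundant} and~\ref{prop:frame}, this event adds $o(t+\mu)$ to the gain.

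Suppose the same test passes in both runs. The selected frames agree unless the random agent is the deviator or fails to $\nu$-fit one of the two witnesses. This has probability at most $4\nu+\frac1n\le3\lambda$, so it adds at most $3\lambda\cdot(\delta/\lambda)(t+\mu)$ to the gain.

In every other case the two runs use the same rule, and Proposition~\ref{prop:abundant} or~\ref{prop:frame} applies. Since $\mu\le2U$, averaging gives $U'\le U+O(\delta)(t+U)$. Rescaling $\delta$ proves Proposition~\ref{prop:add}, and with it Theorem~\ref{thm:main}.\hfill$\square$

\section{Upper bounds}\label{sec:upper}
\paragraph{Constant slack is needed above $\frac9{10}$.}
We prove Theorem~\ref{thm:slack}. Put $N=\lfloor n/3\rfloor$ and choose $0<\zeta<10-9/\alpha$, so that $\zeta<1$. Take $N$ copies of the eight goods of~\cite{BF}, together with $n-3N$ extra goods:
\begin{center}\small
\begin{tabular}{l|cccccc}
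\toprule
Number of goods&$2N$&$3N$&$N$&$N$&$N$&$n-3N$\\\midrule
$v$&$1$&$3$&$6-\zeta$&$6$&$7$&$10$\\
$v'$&$1$&$3$&$4$&$5$&$7$&$9$\\\bottomrule
\end{tabular}
\end{center}
Let $\bar v$ be $v$ with $6-\zeta$ replaced by $6$. The bundles $\{1,3,6-\zeta\},\{1,3,6\},\{3,7\}$ show that $v$ has MMS at least $10-\zeta$. The bundles $\{1,1,7\},\{3,3,3\},\{4,5\}$ show that $v'$ has MMS at least $9$. By integrality, an agent reporting $v$ must get $\bar v$-value at least $10$, and an agent reporting $v'$ must get $v'$-value at least $9$.

Suppose one agent reports $v'$ and receives $Y$, while all others report $v$. We claim that $v(Y)\ge10$. Otherwise $Y$ contains no good on which $v$ and $v'$ differ, since each such good adds at least $1$ to the difference. So $\bar v(Y)=9$.

As $\bar v(G)=10n$, every other bundle has $\bar v$-value $10$ or $11$, and at most one unit of value is discarded. There are $n$ goods of $\bar v$-value at least $6$, and each other agent holds at most one of them. So $Y$ contains one, and $Y=\{7,1,1\}$. Each of the $2N$ goods of $\bar v$-value $6$ lies in a bundle whose other goods sum to $4$ or $5$, and which therefore contains a good of value $1$. Only $2N-2$ such goods remain. This proves the claim.

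When everyone reports $v$, some agent has expected value at most $v(G)/n=10-N\zeta/n$. Reporting $v'$ gives her at least $10$, so $\delta\ge N\zeta/(10n)$. Let $\zeta$ tend to $10-9/\alpha$, and use $N/n\ge\frac15$.\hfill$\square$

\paragraph{Ordinal marginals stop at $\frac12$.}
We prove Theorem~\ref{thm:ordinal}. Let all agents value each of the $2n$ goods at $1$. Some agent gets none of the first $n-1$ goods with positive probability. Raise her value for each of these goods to $n+1$. The rankings are unchanged, so her expected number of these goods is unchanged. We may choose her so that this expectation is at most $(n-1)/n$. Thus she still gets none of them with positive probability.

Her MMS is now $n+1\ge4$. In such an outcome, a guarantee above $\frac12$ requires at least three goods for her and two for every other agent. That is $2n+1$ goods in total, a contradiction.\hfill$\square$

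\section*{AI disclosure}
The results and text of this article were produced by an AI system. The proofs have not been independently checked.

\begin{thebibliography}{99}\small
\bibitem{ABCM} G. Amanatidis, G. Birmpas, G. Christodoulou, and E. Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. EC 2017.
\bibitem{AAP} B. Awerbuch, Y. Azar, and S. Plotkin. Throughput-competitive on-line routing. FOCS 1993.
\bibitem{AB} E. Azevedo and E. Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 2019.
\bibitem{BEF} M. Babaioff, T. Ezra, and U. Feige. On best-of-both-worlds fair-share allocations. WINE 2022.
\bibitem{BFM} M. Babaioff, U. Feige, and N. Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. FOCS 2026. arXiv:2604.27211.
\bibitem{BF} M. Babaioff and G. Frosh. On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.
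\bibitem{BGN} Y. Bartal, R. Gonen, and N. Nisan. Incentive compatible multi unit combinatorial auctions. TARK 2003.
\bibitem{BL} S. Bouveret and M. Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 2016.
\bibitem{BT} X. Bu and B. Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. FOCS 2025.
\bibitem{Budish} E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.
\bibitem{BCKM} E. Budish, Y.-K. Che, F. Kojima, and P. Milgrom. Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review}, 2013.
\bibitem{FG} U. Feige and V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.
\bibitem{GHSSY} M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, and H. Yami. Fair allocation of indivisible goods: Improvements and generalizations. EC 2018.
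\bibitem{GHW} A. Goldberg, J. Hartline, and A. Wright. Competitive auctions and digital goods. SODA 2001.
\bibitem{HHRW} J. Hsu, Z. Huang, A. Roth, and Z. S. Wu. Jointly private convex programming. SODA 2016.
\bibitem{HZ} X. Huang and S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. Preprint, 2025.
\bibitem{KPW} D. Kurokawa, A. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 2018.
\bibitem{LLTWZ} Z. Lin, S. Liu, B. Tao, X. Wu, and Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.
\bibitem{LTWZ} Z. Lin, B. Tao, X. Wu, and Y. Zhang. Truthful-in-expectation MMS allocations for chores. arXiv:2609.35280, 2026.
\bibitem{MTW} M. Ma, B. Tao, and F. Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.
\bibitem{ST} D. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 1993.
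\bibitem{TY} B. Tao and M. Yang. Fair and almost truthful mechanisms for additive valuations and beyond. arXiv:2306.15920, 2023.
\end{thebibliography}
\end{document}
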